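# On the Topology of Busemann Spaces with Non-Negative Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Busemann concave space of finite Hausdorff dimension is locally contractible. For such spaces this answers a question raised by Fujioka–Gu and by Han–Yin. More precisely, we construct strongly concave functions in the spirit of Perelman and show that every point has arbitrarily small convex contractible neighborhoods. We assume no smoothness or convexity of the distance, no reference measure, and no extendability of geodesics. For a given tangent norm, the estimates are uniform under a lower volume bound and yield a homotopy finiteness theorem of Grove–Petersen type. We also extend Gromov's Betti number theorem to $S$-concave Busemann concave spaces, with a bound depending only on $S$ and the dimension.

**Keywords:** Busemann concave spaces, non-negative curvature, local contractibility, concave functions, homotopy finiteness, Betti numbers

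## 1. Introduction

### 1.1. Motivation and object

A lower curvature bound restricts both the infinitesimal geometry and the topology of a space. For Alexandrov spaces, the infinitesimal theory goes back to Burago–Gromov–Perelman [2], who described almost all points by means of strainers. The topology near the singular points was understood by Perelman [20], whose basic tool is a supply of strongly concave functions. On the global side, the fundamental results are Gromov's bound on Betti numbers [9] (see [16] for Alexandrov spaces) and the finiteness theorem of Grove–Petersen [10].

Alexandrov's condition excludes all non-Euclidean normed spaces. The following weaker condition, studied by Kell [14], admits every strictly convex one.

**Definition 1.1.** A complete geodesic space $(X,d)$ is *Busemann concave* if $t\mapsto d(\gamma(t),\sigma(t))/t$ is non-increasing on $(0,1]$ for all constant-speed geodesics $\gamma,\sigma:[0,1]\to X$ with $\gamma(0)=\sigma(0)$.

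Following Ohta [18], $X$ is called *$S$-concave* if $t\mapsto d(p,\sigma(t))^2-St^2$ is concave for every point $p$ and every unit-speed geodesic $\sigma$. The case $S=1$ is Alexandrov's condition.

The infinitesimal theory of Busemann concave spaces has developed quickly. Assuming a non-trivial Hausdorff measure, Kell [14] proved the measure contraction property and uniqueness of tangent cones. Rectifiability then follows from the work of Magnabosco–Mondino–Rossi [17]. Han and Yin built a strainer theory for finite-dimensional Busemann concave spaces that are $S$-concave and locally semi-convex [11], and later removed the semi-convexity [12]. They obtained an open dense manifold part and dimension estimates for the singular strata.

These results leave the topology near singular points undetermined. The most basic question about it was pointed out by Fujioka–Gu [8, Section 8] and again in [11, Section 1.1].

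**Question 1.2.** Are Busemann concave spaces locally contractible?

The usual tools are not available. Contraction along geodesics is discontinuous at the cut locus. Distance functions need not be semiconcave, even in a normed plane. There is no symmetric notion of angle, and gradient flows of convex functions need not be contractive even in smooth normed spaces [19].

### 1.2. Main results

Throughout the paper, $X$ is a Busemann concave space of finite Hausdorff dimension that is not a single point. A set is *convex* if it contains every geodesic between any two of its points.

Our first theorem answers Question 1.2 in finite dimensions with no further hypothesis.

**Theorem 1.3** (Theorem 7.2 and Corollary 7.3). *Every point of $X$ has arbitrarily small neighborhoods that are compact, convex and contractible. In particular, $X$ is locally contractible and is an absolute neighborhood retract. Moreover, $X$ has arbitrarily fine covers by open convex sets all of whose non-empty finite intersections are contractible.*

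As a preparation, we show that the dimension of $X$ is an integer $n$, and that $\mathcal H^n$-almost all tangent cones are isometric to one $n$-dimensional normed space $V$. We call $V$ the *tangent norm* of $X$. Let $\omega$ be the volume of the Euclidean unit $n$-ball.

**Theorem 1.4** (Proposition 6.3 and Corollary 7.3). *For every $a>0$ there is $c=c(V,a)>0$ with the following property. If $\mathcal H^n(B(x,R))\ge a\omega R^n$, then there is a compact convex contractible set $C$ with*
$$B(x,cR)\subset C\subset B(x,R),$$
*which carries a $\frac32$-Lipschitz $(-1/R)$-concave function.*

*Moreover, the compact spaces $X$ with a given tangent norm, with $\operatorname{diam}X\le D$ and $\mathcal H^n(X)\ge v>0$, have only finitely many homotopy types.*

The last theorem needs no volume bound and covers all the finite-dimensional spaces treated in [11, 12].

**Theorem 1.5** (Theorem 8.5). *If $X$ is also $S$-concave, then for every field $\mathbb F$,*
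$$\sum_i\dim H_i(X;\mathbb F)\le C(n,S).$$
*Without $S$-concavity, the same bound holds with a constant $C(V)$ whenever $V$ is smooth or strictly convex. In both cases $X$ may be non-compact.*

**Remark 1.6.** We do not prove the analogue of Perelman's conical neighborhood theorem. We also do not know whether the dependence of the constants on $V$ or $S$ can be removed.

### 1.3. Main ideas and tools

If the tangent cone at $x$ is a normed space, Busemann concavity says that the exponential map at $x$ is 1-Lipschitz. Each distance function is therefore bounded above by a translate of the norm. A norm need not be $C^{1,1}$, but its convolution with a bounded density is. Hence *averages of distance functions are semiconcave*, although individual distance functions are not.

To pass to strongly concave functions, we use Perelman's device [20] (see also [13]) of composing with a very concave function before averaging. This works only if the tangent norms do not flatten out as one approaches a singular point. For this reason we prove that they are almost all isometric. The key step is a parity argument, which is a non-smooth counterpart of the one used by Ivanov–Lytchak [21] for Busemann convex Finsler manifolds.

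In Alexandrov geometry, convex sets are contracted by gradient flows. Our substitute is the main new ingredient. Given a family of strongly concave functions on a compact convex set, consider the *Pareto set* of points from which the functions cannot all be increased at once. This set is a retract of a Banach space. If small convex sets are contractible away from it, then the whole convex set deformation retracts onto it. We then choose, among the points where contractibility might fail, one of almost maximal volume density. Near that point all such bad points lie in a single Pareto set, and this gives a contradiction.

Theorem 1.5 follows Gromov's scheme, as presented in [1, 4], with a homotopical replacement for the isotopy lemma.

### 1.4. Organization of the paper

Section 2 fixes notation and lists the results that we quote. Sections 3–5 are preparatory and treat the Hausdorff measure, semiconcave functions and the tangent norm. Strongly concave functions are constructed in Section 6. Theorems 1.3 and 1.4 are proved in Section 7, and Theorem 1.5 in Section 8.

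## 2. Preliminaries and notations

### 2.1. Geodesics and concave functions

We write $|xy|$ for the distance. Geodesics are minimizing and have constant speed. By Definition 1.1 they do not branch. Hence a proper subsegment of a geodesic is the only geodesic between its endpoints. When the geodesic $[0,1]\to X$ from $p$ to $q$ is unique, we denote it by $\gamma_{pq}$.

For $0<t\le1$ and $L\ge1$, put
$$H_{p,t}(A)=\{\gamma(t):\gamma(0)=p,\ \gamma(1)\in A\},\qquad X_p^L=H_{p,1/L}(X).$$
For $x\in X_p^L$ and $1\le\ell\le L$, let $\Phi_p^\ell(x)$ be the point at distance $\ell|px|$ from $p$ on the extension of the geodesic from $p$ to $x$. Busemann concavity says that $\Phi_p^\ell$ is well defined and $\ell$-Lipschitz.

A continuous function $f$ is *$\lambda$-concave* on a set if $f(\sigma(t))-\lambda t^2/2$ is concave for every unit-speed geodesic $\sigma$ in that set. It is *strongly concave* if this holds with some $\lambda<0$. The *closed convex hull* of a set is the intersection of all closed convex sets containing it.

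### 2.2. Differentiability

**(D1)** (Cheeger [5]; De Philippis–Marchese–Rindler [6].) Let $\mu$ be a doubling measure on $X$ supporting a weak $(1,1)$-Poincaré inequality. Up to a null set, $X$ is covered by countably many Borel sets $U$ with Lipschitz maps $\varphi:X\to\mathbb R^k$ having the following properties. For every Lipschitz $f$ and almost every $x\in U$, there is a unique linear form $\xi$ with $f(y)-f(x)=\xi(\varphi(y)-\varphi(x))+o(|xy|)$. Moreover, $\varphi_\#(\mu|_U)$ is absolutely continuous with respect to Lebesgue measure.

**(D2)** (Kirchheim [15].) Let $\psi:E\to X$ be bi-Lipschitz, with $E\subset\mathbb R^k$ measurable. For almost every $e\in E$ there is a norm with $|\psi(a)\psi(b)|=\|a-b\|+o(|a-e|+|b-e|)$, and $\psi(E)$ has $\mathcal H^k$-density one at $\psi(e)$. Also, the unit ball of any $k$-dimensional normed space has the same $\mathcal H^k$-measure as the Euclidean one.

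### 2.3. Absolute neighborhood retracts

We refer to [22] for the first two facts. The third follows by induction on skeleta.

**(T1)** A locally contractible separable metric space of finite covering dimension is an absolute neighborhood retract (ANR).

**(T2)** For every open cover $\mathcal U$ of an ANR there is an open cover $\mathcal D$ such that any two $\mathcal D$-close maps into the ANR are joined by a homotopy each of whose tracks lies in a member of $\mathcal U$.

**(T3)** Suppose that a contractible set $Z_\tau\subset X$ is assigned to each simplex $\tau$ of a simplicial complex, monotonically with respect to inclusion. Then there is a continuous map from the complex to $X$ that sends each $\tau$ into $Z_\tau$.

Recall also that the covering dimension is at most the Hausdorff dimension.

## 3. Hausdorff measure and regular points

In this section we derive the measure-theoretic facts that we need from finiteness of $d=\dim_HX$ alone. For $S$-concave spaces, most of them are contained in [11, 12].

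### 3.1. Doubling and tangent cones

**Lemma 3.1.** *For $0<\varepsilon\le1$, an $\varepsilon r$-separated subset of $\bar B(x,r)$ has at most $(16/\varepsilon)^d$ points. In particular, $X$ is doubling and proper.*

*Proof.* Let $y_1,\dots,y_N$ be such a subset and put $t=\varepsilon/16$. We define a point $z_w$ for each finite word $w$ in $\{1,\dots,N\}$. Put $z_i=y_i$. If $w$ has length $k\ge1$, let $z_{wi}=\gamma(t^k)$, where $\gamma:[0,1]\to X$ is a geodesic from $z_w$ to $y_i$.

By induction, $z_w\in\bar B(x,2r)$ and $|z_wz_{wi}|\le3rt^k$. By Busemann concavity, $|z_{wi}z_{wj}|\ge\varepsilon rt^k$ for $i\ne j$. Every infinite word therefore has a limit point. Two words that first differ in position $k+1$ have limits at least $\varepsilon rt^k/2$ apart.

So the space of infinite words, with distance $t^k$ between two such words, is a Lipschitz image of a subset of $X$. Its Hausdorff dimension is $\log N/\log(1/t)$. ∎

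Following [14], the *tangent cone* $T_x$ is the completion of the space of germs of geodesics issuing from $x$, with the metric $d_x(\gamma,\sigma)=\lim_{t\to0}|\gamma(t)\sigma(t)|/t$. Let $D_x\subset T_x$ be the set of germs that extend to geodesics on $[0,1]$. The endpoint map $\exp_x:D_x\to X$ is surjective and 1-Lipschitz. We write $\log_xy$ for any preimage of $y$.

By Lemma 3.1, closed balls in $T_x$ are compact. Approximating by finite nets of germs gives, as $r\to0$:
$$D_x\cap B(0,r)\text{ is }o(r)\text{-dense in }B(0,r),\text{ and }\exp_x\text{ distorts its distances by }o(r).\tag{3.1}$$
In particular, $T_x$ is the Gromov–Hausdorff tangent cone.

Suppose that $T_x$ is isometric to a normed space $(V_x,F_x)$, with the apex at $0$. Then the dilations $\delta_t$ of $T_x$ are the linear ones. Indeed, by the Mazur–Ulam theorem, $t^{-1}\delta_t=e^{(\log t)A}$ is a one-parameter group of linear isometries. Since $t\mapsto\delta_tv$ has speed $F_x(v)$, the map $I+A$ is also an isometry. As $A$ is diagonalizable with imaginary eigenvalues, $A=0$.

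### 3.2. The Hausdorff measure

Call a non-zero Radon measure $\mu$ *admissible* if there is $c_0>0$ such that
$$\mu(H_{p,t}(K))\ge c_0t^d\mu(K)\qquad\text{for all }p,\ t\text{ and compact }K.\tag{3.2}$$
Such a measure is doubling and has full support.

**Lemma 3.2.** *Admissible measures exist. For any admissible $\mu$ and any $p$, almost every point lies in $\bigcup_{L>1}X_p^L$, and*
$$\mu\{q:\gamma_{pq}(t)\in A\}\le c_0^{-1}t^{-d}\mu(A)\qquad\text{for Borel }A.\tag{3.3}$$
*Moreover, $\mu$ supports a weak $(1,1)$-Poincaré inequality.*

*Proof.* Let $N_j$ be a maximal $\varepsilon_j$-separated subset of $X$, with $\varepsilon_j\to0$. Let $\mu_j$ be its counting measure, normalized to have mass one on a fixed ball $B(o,1)$.

Let $U$ be bounded and open. Contracting $N_j\cap U$ toward $p$ by the factor $t$ gives a $t\varepsilon_j$-separated set. By Lemma 3.1, the $\varepsilon_j$-neighborhood of $H_{p,t}(U)$ then has $\mu_j$-measure at least $(t/16)^d\mu_j(U)$. Taking $p=o$ shows that the $\mu_j$ are uniformly bounded on balls. A weak subsequential limit is non-zero, and it satisfies (3.2), as one sees by shrinking $U$ to $K$.

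Now let $K$ be a compact set disjoint from $\bigcup_{L>1}X_p^L$. By non-branching, the sets $H_{p,t}(K)$, $\frac12<t<1$, are pairwise disjoint. There are uncountably many of them, so (3.2) forces $\mu(K)=0$. Thus $\gamma_{pq}$ is defined for almost every $q$, and (3.3) follows from (3.2) by inner regularity.

Finally, integrate an upper gradient along $\gamma_{pq}$ and average over $p,q$ in a ball. Apply (3.3) in $q$ for $t\ge\frac12$, and in $p$ for $t\le\frac12$. This gives the Poincaré inequality. ∎

**Proposition 3.3.** *The dimension $n=d$ is an integer, and $m=\mathcal H^n$ is admissible with $c_0=1$. The volume ratio*
$$\Theta(x,r)=m(B(x,r))/(\omega r^n)$$
*is non-increasing in $r$ and at most $1$. Put $\Theta(x)=\lim_{r\to0}\Theta(x,r)$. Almost every $x$ is **regular**, meaning that $T_x$ is an $n$-dimensional normed space and $\Theta(x)=1$.*

*Proof.* Let $\mu$ be admissible and let $(U,\varphi)$ be a $k$-dimensional chart as in (D1). Let $x\in U$ be a point at which $|p\,\cdot|$ is differentiable for all $p$ in a countable dense set. We claim that
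$$\liminf_{y\to x}|\varphi(y)-\varphi(x)|/|xy|>0.$$
Otherwise there are $y_j\to x$ with $|py_j|-|px|=o(|xy_j|)$ for all these $p$. We may assume that the unit germs from $x$ toward $y_j$ converge in $T_x$. By (3.1), one of our points $p$ has a unit germ within $\frac14$ of the limit. Since $\exp_x$ is 1-Lipschitz, $|py_j|\le|px|-|xy_j|/2$ for large $j$. This is a contradiction.

Hence, up to a null set, $U$ is a countable union of pieces on which $\varphi$ is bi-Lipschitz. By (D1), $\mathcal H^k(U)>0$ whenever $\mu(U)>0$. Apply (D2) to a piece. At a $\mu$-density point $x$, the piece is $o(r)$-dense in $B(x,r)$, because $\mu$ is doubling. So for $\mu$-almost every $x\in U$ there is a norm on $\mathbb R^k$ such that
$$|yz|=\|\varphi(y)-\varphi(z)\|_x+o(|xy|+|xz|)\qquad(y,z\in X),\tag{3.4}$$
and $\varphi(B(x,r))$ is $o(r)$-dense in the $r$-ball about $\varphi(x)$. Thus $T_x$ is a $k$-dimensional normed space.

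As $\exp_x$ is 1-Lipschitz and onto, $\mathcal H^k$ is finite on balls. Hence $k=d=:n$, and $m(B(x,r))\le\omega r^n$ at these points. They are dense, so the bound holds at all points.

The measure $m$ satisfies (3.2) with $c_0=1$, since $\Phi_p^{1/t}$ is $t^{-1}$-Lipschitz. This also gives the monotonicity of $\Theta$. Repeating the argument with $\mu=m$, and using the density statement in (D2), completes the proof. ∎

From now on, "almost every" refers to $m$ or its products. At a regular point $x$, the 1-Lipschitz property of $\exp_x$ gives
$$|yz|\le F_x(\log_xy-\log_xz),\qquad(\log_x)_\#m\le\mathcal H^n|_{V_x}.\tag{3.5}$$
Together with $\Theta(x)=1$, this has two consequences.

- **(R1)** If a cone in $V_x$ contains $\log_xy$ for almost every $y$, then it has full measure.
- **(R2)** For fixed $L$, we have $\Theta(z,r)\to1$ as $r\to0$, uniformly for $z\in B(x,Lr)$.

For (R2), note that $m(B(z,r))\ge m(B(x,L'r))-\mathcal H^n\big(B(0,L'r)\setminus B(\log_xz,r)\big)$ with $L'=L+1$.

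### 3.3. Almost all geodesics

The next lemma uses an approximation argument of Cavalletti–Huesmann [3].

**Lemma 3.4.** *For $1\le\ell<L$ and compact $K\subset X_p^L$,*
$$m(\Phi_p^\ell(K))\ge\Big(\frac{L-\ell}{L-1}\Big)^nm(K).$$

*Proof.* Put $t=(\ell-1)/(L-1)$, and assume $t>0$. For $x\in K$, the function
$$q\mapsto |xq|^2/(L-1)-|pq|^2/L$$
is at least $-|px|^2$, with equality only at $q=\Phi_p^L(x)$. Let $Q$ be a finite subset of $\Phi_p^L(K)$. Partition $K$ into Borel sets $K_q$, $q\in Q$, according to a minimizer of this function on $Q$.

The sets $H_{q,1-t}(K_q)$ are pairwise disjoint. Indeed, suppose that $x\in K_q$ and $x'\in K_{q'}$ give the same point. With $a=|xq|$ and $b=|x'q'|$, minimality and the triangle inequality give
$$a^2+b^2\le|xq'|^2+|x'q|^2\le a^2+b^2-2t(1-t)(a-b)^2.$$
So equality holds throughout, and non-branching forces $q=q'$.

The union of these sets therefore has measure at least $(1-t)^nm(K)$. As $Q$ becomes dense in $\Phi_p^L(K)$, the union lies in arbitrarily small neighborhoods of the compact set $\Phi_p^\ell(K)$. ∎

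A geodesic is *straight* at an interior point $x$ if $x$ is regular and its two germs at $x$ are opposite vectors in $V_x$. A regular point $x$ is *generic* if, for almost every $p$, the geodesic from $p$ to $x$ extends beyond $x$ and is straight at $x$.

**Lemma 3.5.**

1. *For almost every $(p,q)$, the geodesic $\gamma_{pq}$ is straight at almost every time.*
2. *If a measurable property of pairs holds at $(p,\gamma_{pq}(t))$ for almost every $(p,q,t)$, then it holds for almost every pair $(p,x)$. In particular, almost every point is generic.*

*Proof.* (1) Let $x$ be regular and satisfy (3.4). Any subsequential limit, as $t\to0$, of the maps $v\mapsto(\varphi(\exp_xtv)-\varphi(x))/t$ is an isometry of $V_x$ onto $(\mathbb R^n,\|\cdot\|_x)$ fixing $0$. It is therefore linear. So a geodesic $\sigma$ is straight at $x$ if $\varphi\circ\sigma$ is differentiable there. Now use (3.3), Fubini's theorem, and the differentiability of Lipschitz curves at almost every time.

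(2) Let $N_p$ be the set of $x$ at which the property fails. For almost every $p$ and almost every $t\in(1/L,1)$, the set $\Phi_p^{1/t}(N_p\cap X_p^L)$ is null. By Lemma 3.4, so is $N_p\cap X_p^L$. Let $L\to1$ and use Lemma 3.2. ∎

We will often use the following **approximation principle**. A proper subsegment of a geodesic is the unique geodesic between its endpoints. It is therefore a uniform limit of geodesics $\gamma_{pq}$, with $(p,q)$ in any prescribed set of full measure. Hence closed conditions on geodesics, such as $\lambda$-concavity of a continuous function on an open set, need only be checked on almost all geodesics.

## 4. Semiconcave functions and charts

In this section we show that averaged distance functions are semiconcave, and we use them as coordinates. We write $DF(v)$ for the differential of a norm $F$, which exists for almost every $v$.

### 4.1. Averaged distance functions

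**Lemma 4.1.** *Let $F$ be an $n$-dimensional norm, and let $\nu\le\Lambda\mathcal H^n$ be a measure concentrated on $B(0,3)$. If $F(w)\le1$, then*
$$\int\big(F(v+w)+F(v-w)-2F(v)\big)\,d\nu(v)\le C_n\Lambda F(w)^2.$$

*Proof.* The integrand is non-negative. So we may replace $\nu$ by $\Lambda\chi\mathcal H^n$, where $\chi$ is a smooth cut-off function equal to one on $B(0,3)$. Now move the second difference onto $\chi$. By John's theorem, the constant depends only on $n$. ∎

For a compactly supported probability measure $\mu$ with bounded density, put $f_\mu=\int|p\,\cdot|\,d\mu(p)$. At a regular point $x$, define the linear form
$$d_xf_\mu=-\int DF_x(\log_xp)\,d\mu(p).$$

**Lemma 4.2.** *On each ball, $f=f_\mu$ is $\lambda$-concave for some $\lambda$, and*
$$f(y)\le f(x)+d_xf(\log_xy)+\lambda|xy|^2\qquad\text{for regular }x\text{ and all }y.\tag{4.1}$$
*If $x$ is generic, then $f(y)=f(x)+d_xf(\log_xy)+o(|xy|)$.*

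*Proof.* Let $\nu=(\log_x)_\#\mu$ and $G(w)=\int F_x(v-w)\,d\nu(v)$. By (3.5), $f(y)\le G(\log_xy)$ and $f(x)=G(0)$. The function $G$ is convex and has differential $d_xf$ at $0$. By Lemma 4.1 and scaling, $G(w)+G(-w)-2G(0)\le\lambda F_x(w)^2$. This gives (4.1).

It also bounds the second differences of $f$ along a geodesic at each time when the geodesic is straight. By Lemma 3.5 and the approximation principle, $f$ is $\lambda$-concave.

Let $x$ be generic. For almost every $p$, the norm $F_x$ is differentiable at $v=\log_xp$, and the geodesic from $p$ extends through $x$ to a point $q=\exp_x(-sv)$ with $s>0$. Put $w=\log_xy$. Then
$$F_x(v)+F_x(sv)-F_x(sv+w)\le|pq|-|qy|\le|py|\le F_x(v-w).$$
So $|py|=|px|-DF_x(v)w+o(|xy|)$. Now integrate in $p$. ∎

### 4.2. Second-order expansions in charts

**Proposition 4.3.** *Every generic point has an open neighborhood $U$ with a bi-Lipschitz map $\varphi$ onto an open subset of $\mathbb R^n$, whose components are averaged distance functions. For almost every $y\in U$, the map $d_y\varphi:V_y\to\mathbb R^n$ is bi-Lipschitz with a constant independent of $y$, and the following hold.*

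1. *Almost every $u\in V_y$ is the velocity of a geodesic $\sigma$ that is straight at $\sigma(0)=y$ and satisfies*
$$\varphi(\sigma(t))=\varphi(y)+t\,d_y\varphi(u)+t^2Q_y(u)+o(t^2)\qquad(t\to\pm0).$$
*In particular, $Q_y$ is even and 2-homogeneous.*
2. *$\varphi(z)-\varphi(y)=d_y\varphi(\log_yz)+O(|yz|^2)$ as $z\to y$.*

*Proof.* **Step 1: the coordinates.** Let $x$ be generic. The forms $d_xf_\mu$ make up a convex subset of $V_x^*$. Given $w\ne0$, the points $p$ with $\log_xp$ in a narrow cone about $w$ have positive measure by (R1). A measure $\mu$ carried by them has $d_xf_\mu(w)<0$. So $0$ is an interior point of the convex set.

Choose averaged distance functions $f_0,\dots,f_n$ whose differentials at $x$ span $V_x^*$ and sum to zero. Put $\varphi=(f_1,\dots,f_n)$ and $h=\sum_{i=0}^nf_i$. Give $\mathbb R^n$ the norm that makes $d_x\varphi$ an isometry.

All error terms in Steps 1 and 2 refer to $R\to0$. On $B(x,4R)$, Lemma 4.2 and (3.1) give
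$$h=h(x)+o(R),\qquad\|\varphi(y)-\varphi(z)\|=|yz|+o(R).$$
Also, $\varphi(B(x,R))$ is $o(R)$-dense in the $R$-ball about $\varphi(x)$.

Let $z\in B(x,3R)$ be regular. By (R2) and (3.5), $\log_zB(z,R)$ is $o(R)$-dense in the $R$-ball of $V_z$. For $q\in B(z,R)$, inequality (4.1) gives
$$d_zf_i(\log_zq)\ge f_i(q)-f_i(z)-o(R).$$
Summing over $i$ and using the density, we get $\|d_zh\|=o(1)$. Hence each of these inequalities is an equality up to $o(R)$. It follows that $d_z\varphi$ is $(1+o(1))$-bi-Lipschitz.

**Step 2: $\varphi$ is bi-Lipschitz and open.** Along almost every unit-speed geodesic $\sigma$ in $B(x,3R)$, we have $(h\circ\sigma)'=o(1)$ and $\|(\varphi\circ\sigma)'\|=1+o(1)$ almost everywhere. The functions $f_i\circ\sigma$ are $\lambda$-concave and their sum has small slope. So the slope of each of them oscillates by $o(1)$.

Thus all difference quotients of $\varphi\circ\sigma$ lie within $o(1)$ of a single unit vector. By approximation, this holds for every geodesic with endpoints in $B(x,R)$. So $\varphi$ is bi-Lipschitz on $B(x,R)$ for small $R$.

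Let $U=B(x,R/2)$. For $z\in U$ and a unit vector $e$, choose $q\in B(x,R)$ with $\varphi(q)=\varphi(z)+Re/4+o(R)$. Along a geodesic from $z$ to $q$, the map $\varphi$ moves with velocity $e+o(1)$. Given $z_0\in U$ and $b$ close to $\varphi(z_0)$, minimize $\|\varphi(z)-b\|+|zz_0|/3$ over a small closed ball about $z_0$. The minimum is attained in the interior. By the previous observation, $\varphi=b$ there. So $\varphi$ is open.

**Step 3: the expansions.** A $\lambda$-concave function of one variable has a second-order expansion at almost every point. By Lemma 3.5 and (R1), for almost every $y$ the functions $f_0,\dots,f_n$ have such expansions at $y$ along straight geodesics in almost every direction. This proves (1).

Fix such a generic $y$. Since $d_yh$ is small, there is a combination $k=\sum c_if_i$ with all $c_i\in[\frac12,2]$ and $d_yk=0$. We claim that $k(z)\ge k(y)-O(|yz|^2)$.

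Choose $M$ such that $k(\exp_yv)\ge k(y)-MF_y(v)^2$ for all small $v$ in a cone $W\subset V_y$ of relative measure greater than $1-2^{-n-2}$. Let $r$ be small and let $z\in B(y,r)$ be regular. By (3.5) and (R2), the points $q\in B(z,r)$ with $\log_yq\in W$ have measure greater than $\omega r^n/2$. By (3.5) at $z$, one of them satisfies $d_zk(\log_zq)\le0$. Then (4.1) gives
$$k(z)\ge k(q)-O(r^2)\ge k(y)-O(r^2).$$
By continuity this holds for all $z\in B(y,r)$, and the claim follows.

Each remainder $f_i(z)-f_i(y)-d_yf_i(\log_yz)$ is at most $\lambda|yz|^2$ by (4.1). By the claim, a positive combination of them is at least $-O(|yz|^2)$. This proves (2). ∎

## 5. The tangent norm

The constants in the next section require the tangent norms to be controlled up to the singular set. This control comes from the following theorem. The question whether Banach tangent cones are mutually isometric was raised in [11, Section 7.2].

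**Theorem 5.1.** *There is a normed space $(V,F)$ such that $V_x$ is isometric to $V$ for almost every $x$.*

For $n$-dimensional normed spaces $W,W'$, let $\Delta(W,W')$ be the infimum of the volume of $A\triangle A'$, where $A,A'\subset\mathbb R^n$ are linear images of their unit balls with volume one. This is a separable metric on isometry classes. Fix $W$ and put $I(x)=\Delta(V_x,W)$. It suffices to show that $I$ is constant almost everywhere, since $W$ can then range over a countable dense set.

**Lemma 5.2.** *Up to a null set, $X$ is covered by countably many compact sets $E$ such that, for almost every $y\in E$,*
$$I(z)-I(y)=o(|yz|)\qquad\text{as }E\ni z\to y.$$

*Proof.* We work in a chart of Proposition 4.3. Identify $U$ with its image, and identify $V_y$ with $(\mathbb R^n,F_y)$ by means of $d_y\varphi$. Let $E\subset U$ be a compact set of points satisfying the conclusions of that proposition, with uniform constants in (2). Countably many such sets cover almost all of $X$.

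**Step 1: $F_y$ is Lipschitz in $y\in E$.** Let $x,y\in E$ be at a small distance $r$. Let $|w|=r$ and $z=y+w$. By (2) and (3.5),
$$F_y(w)\le|yz|+Cr^2\le F_x(\log_xz-\log_xy)+Cr^2\le F_x(w)+C'r^2.$$
So $|F_x(w)-F_y(w)|\le C|xy|\,|w|$ for all $w$, and $I$ is Lipschitz on $E$.

Extend $F_y(w)$ to $y\in\mathbb R^n$ by $\min_{z\in E}\big(F_z(w)+C|w||y-z|\big)$. For almost every $(y,w)$, the extension has a differential $u\mapsto\dot F_y(u;w)$ in the variable $y$. It is linear in $u$, and even and 1-homogeneous in $w$.

**Step 2: the logarithm to second order.** For $y\in E$ put
$$R_r(y,u)=r^{-2}\big(\log_y(y+ru)-ru\big).$$
By (2), $R_r$ and $Q_y$ are bounded by $C|u|^2$ for bounded $u$ and small $r$. With $v=r^{-1}\log_y(y+ru)$, we have
$$R_r(y,u)=-r^{-2}\big(\exp_y(rv)-y-rv\big).$$
For almost every fixed $v$, the right-hand side tends to $-Q_y(v)$.

The map $v\mapsto u$ is Lipschitz uniformly in $r$, and $v-u\to0$ uniformly. By the theorems of Egorov and Lusin, $R_r(y,\cdot)\to-Q_y$ locally in measure. Extend $R_r$ and $Q$ by zero for $y\notin E$. Then $R_r\to-Q$ in $L^1_{\rm loc}(\mathbb R^n\times\mathbb R^n)$.

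**Step 3: parity.** Let $y$ and $z=y+ru$ lie in $E$, and put $z'=z+rw$. By (3.5), $F_z(\log_zz')=|zz'|\le F_y(\log_yz'-\log_yz)$. That is,
$$F_z\big(w+rR_r(z,w)\big)\le F_y\big(w+rR_r(y,u+w)-rR_r(y,u)\big).\tag{5.1}$$

Translations are continuous in $L^1$. So there is a sequence $r\to0$ along which, for almost every $(y,u,w)$ with $y\in E$, the point $z$ eventually lies in $E$ and the three terms $R_r$ in (5.1) converge to $-Q_y(w)$, $-Q_y(u+w)$ and $-Q_y(u)$.

The left side of (5.1) is at least $F_z(w)+r\,\xi_r(R_r(z,w))$, where $\xi_r$ is a subgradient of $F_z$ at $w$. If $F_y$ is differentiable at $w$, then $\xi_r\to DF_y(w)$. Comparing the terms of order $r$, we get
$$\dot F_y(u;w)\le DF_y(w)\big[Q_y(u)+Q_y(w)-Q_y(u+w)\big]\tag{5.2}$$
almost everywhere. Both sides change sign under $(u,w)\mapsto(-u,-w)$. Hence equality holds in (5.2).

**Step 4: the norm changes only by linear maps.** Fix $y$ such that equality holds for almost every $(u,w)$, and fix a vector $u_0$. Choose $\chi\in C_c^\infty(\mathbb R^n)$ with $\int\chi=1$ and $\int u\chi(u)\,du=u_0$. The function $\tilde Q(w)=\int Q_y(u+w)\chi(u)\,du$ is smooth, and
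$$\dot F_y(u_0;w)=DF_y(w)\big[\tilde Q(0)-\tilde Q(w)+Q_y(w)\big].$$
Replace $w$ by $sw$, divide by $s$, and let $s\to0$ along a sequence. This gives $\dot F_y(u_0;w)=DF_y(w)Aw$ for almost every $w$, where $A=-D\tilde Q(0)$.

If $y$ is a density point of $E$, choose $z_j=y+r_ju_0+o(r_j)$ in $E$ with $r_j\to0$. By bounded convergence,
$$\int_{|w|\le1}|F_{z_j}(w)-F_y(w+r_jAw)|\,dw=o(r_j).$$
In polar coordinates this gives $\Delta(V_{z_j},V_y)=o(r_j)$. So a Lipschitz extension of $I|_E$ has zero differential at almost every point of $E$. ∎

**Lemma 5.3.** *Let $1\le\ell<L$ and $J=\big(\frac{L-\ell}{L-1}\big)^n$. For almost every $x\in X_p^L$,*
$$|I(\Phi_p^\ell(x))-I(x)|\le2(1-J\ell^{-n}).$$

*Proof.* Write $\Phi=\Phi_p^\ell$. By Lemma 3.4, preimages of null sets under $\Phi$ are null. So for almost every $x$, both $x$ and $y=\Phi(x)$ lie in charts and satisfy Proposition 4.3. We may also assume that $x$ is a density point of $X_p^L$, and that $\Phi$, read in the charts, has a differential $T:V_x\to V_y$ at $x$. Then $\|T\|\le\ell$.

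The set $\log_y\Phi(X_p^L\cap B(x,r))$ lies within $o(r)$ of $T(B(0,r))$. By (3.5) and Lemma 3.4, $\mathcal H^n(T(B(0,1)))\ge J\omega$. Thus the unit ball of $V_y$ contains a linear image of the unit ball of $V_x$ with relative volume at least $J\ell^{-n}$. This gives the bound. ∎

*Proof of Theorem 5.1.* Fix $p$, a number $L>1$ and a compact set $K\subset X_p^L$. We have $\Phi_p^{\ell\ell'}=\Phi_p^{\ell'}\circ\Phi_p^\ell$. So by Lemmas 3.4 and 5.3, the curve $\ell\mapsto I\circ\Phi_p^\ell\in L^1(K)$ is locally Lipschitz on $[1,L)$.

We claim that its right derivative vanishes. By Lemma 3.4, it suffices to show that $(I\circ\Phi_p^{1+s}-I)/s\to0$ in $L^1(K')$, where $K'=\Phi_p^\ell(K)$. These quotients are uniformly bounded by Lemma 5.3, so convergence in measure is enough.

Let $E$ be as in Lemma 5.2. The points $y\in K'\cap E$ with $\Phi_p^{1+s}(y)\notin E$ are mapped into the $O(s)$-neighborhood of $E$ with $E$ removed. Since $E$ is compact, Lemma 3.4 shows that their measure tends to zero. At the remaining points Lemma 5.2 applies. This proves the claim.

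Thus $I\circ\Phi_p^\ell=I$ almost everywhere on $X_p^L$ whenever $\ell<L$. Take $\ell=2$ and use Lemma 3.2. We get $I(\gamma_{pq}(\frac12))=I(q)$ for almost every $(p,q)$. By symmetry, $I(p)=I(q)$ for almost every pair. ∎

## 6. Strongly concave functions

We first show that the tangent norm has no large flat pieces. We then construct a family of strongly concave functions that detects almost conical points.

**Lemma 6.1.** *For every $\Lambda$ there is $\kappa=\kappa(V,\Lambda)>0$ such that*
$$\int|DF(v)w|^2\,d\nu(v)\ge\kappa F(w)^2$$
*for all $w\in V$ and all probability measures $\nu\le\Lambda\mathcal H^n$ concentrated on $B(0,3)$.*

*Proof.* We first show that $\{v:DF(v)w=0\}$ is null for each $w\ne0$. Identify $V$ with $V_x$ at a regular point. By (R1), almost every vector is the germ of a geodesic.

If the set had positive measure, some line parallel to $w$ would contain three such germs $v_-,v,v_+$, in this order, each of which minimizes $F$ on the line. After scaling down, we may assume $v,v_+\in D_x$. For small $s>0$, the vector $(v-sv_+)/(1-s)$ lies between $v_-$ and $v$. Hence
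$$F(v)=F(sv_+)+F(v-sv_+).$$
By (3.5), $\exp_x(sv_+)$ lies on a geodesic from $x$ to $\exp_xv$. Since $F(v)=F(v_+)$, non-branching gives $\exp_xv=\exp_xv_+$. The same holds after any further scaling down, so $v=v_+$. This is a contradiction.

By compactness, there is $b>0$ such that $\mathcal H^n\{v\in B(0,3):|DF(v)w|\le b\}\le1/(2\Lambda)$ for all unit vectors $w$. Take $\kappa=b^2/2$. ∎

From now on, put $\eta=\frac12\,12^{-n}$.

**Proposition 6.2.** *For every $a>0$ there is $\rho=\rho(V,a)\in(0,\frac14]$ with the following property. For every $x_0\in X$ and $r>0$ with $\Theta(x_0,r)\ge a$, there is a non-empty family $\mathcal F$ of $\frac32$-Lipschitz $(-1/r)$-concave functions on $B(x_0,\rho r)$, vanishing at $x_0$, such that the following holds. If $x,y\in B(x_0,\rho r)$ are distinct and*
$$\Theta(x,r)\ge\max\{a,\ (1-\eta)\,\Theta(x,2|xy|)\},\tag{6.1}$$
*then $f(y)\le f(x)-|xy|/4$ for some $f\in\mathcal F$.*

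*Proof.* Rescale so that $r=1$. Put $\Lambda=1/(\eta a\omega)$, and choose $M\ge1$ with $M\kappa\ge\frac32C_n\Lambda+1$. Let $\rho=1/(4M)$ and $\psi(s)=s-Ms^2$. Then $\psi$ is increasing on $(-\infty,2\rho]$, and $\frac12\le\psi'\le\frac32$ on $[-\rho,\rho]$.

Let $\mathcal F$ consist of the functions
$$f(y)=\int\psi\big(|py|-|px_0|\big)\,d\mu(p),$$
where $\mu\le\Lambda m$ is a probability measure on $\bar B(x_0,2)$. The family is non-empty because $\Theta(x_0,1)\ge a$. Its members are $\frac32$-Lipschitz on $B(x_0,\rho)$.

**Step 1: concavity.** Let a geodesic in $B(x_0,\rho)$ be straight at a point $x$ with $V_x\cong V$. Let $y_\pm=\exp_x(\pm w)$ be points on it. For $v=\log_xp$, put
$$b=F(v)-|px_0|,\qquad b_\pm=F(v\mp w)-|px_0|.$$
Then $|b|<\rho$ and $b_\pm<2\rho$. By (3.5), $\psi(|py_\pm|-|px_0|)\le\psi(b_\pm)$. Moreover,
$$\psi(b_+)+\psi(b_-)-2\psi(b)=\psi'(b)(b_++b_--2b)-M\big((b_+-b)^2+(b_--b)^2\big).$$
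By convexity of $F$, one of the numbers $b_\pm-b$ is at least $|DF(v)w|$. Integrating, and applying Lemmas 4.1 and 6.1 to $\nu=(\log_x)_\#\mu$, we get
$$f(y_+)+f(y_-)-2f(x)\le\big(\tfrac32C_n\Lambda-M\kappa\big)F(w)^2\le-F(w)^2.$$
By Lemma 3.5, Theorem 5.1 and (3.3), this applies at almost every time on almost every geodesic. By the approximation principle, $f$ is $(-1)$-concave.

**Step 2: descent.** Assume (6.1). Put $s=|xy|$ and $t=2s\le1$. Let $A$ be the set of $p\in B(x,1)$ such that $\gamma(t)\in\bar B(y,s/4)$ for some geodesic $\gamma:[0,1]\to X$ from $x$ to $p$. For $p\in A$,
$$|py|\le|p\gamma(t)|+s/4=|px|-|x\gamma(t)|+s/4\le|px|-s/2.$$

The map $H_{x,t}$ sends $B(x,1)\setminus A$ into $B(x,2s)\setminus B(y,s/4)$. Also, $m(B(y,s/4))\ge12^{-n}m(B(y,3s))\ge2\eta\,m(B(x,2s))$. Therefore, by (6.1),
$$t^n\big(m(B(x,1))-m(A)\big)\le(1-2\eta)\,m(B(x,2s))\le\frac{1-2\eta}{1-\eta}\,t^nm(B(x,1)).$$
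So $m(A)\ge\eta\,m(B(x,1))\ge1/\Lambda$. The normalized restriction of $m$ to $A$ thus defines a function $f\in\mathcal F$. Since $\psi'\ge\frac12$, it satisfies $f(y)\le f(x)-s/4$. ∎

**Proposition 6.3.** *For every $a>0$ there is $c=c(V,a)>0$ with the following property. If $\Theta(x,R)\ge a$, there are a compact convex set $C$ and an open convex set $O$ with*
$$B(x,cR)\subset O\subset C\subset B(x,R).$$
*The set $C$ carries a $\frac32$-Lipschitz $(-1/R)$-concave function, and every compact subset of $O$ lies in a compact convex subset of $O$.*

*Proof.* Let $r_k=(\rho/2)^kR$. The numbers $\Theta(x,r_k)$ are non-decreasing in $k$ and lie in $[a,1]$. So $\Theta(x,r_k)\ge(1-\eta)\Theta(x,r_{k+1})$ for some $k$ bounded in terms of $n$ and $a$.

Apply Proposition 6.2 with $x_0=x$ and $r=r_k$. Put $s=r_{k+1}/2$ and $g=\inf\mathcal F$. Then $g$ is $\frac32$-Lipschitz and $(-1/R)$-concave on $B(x,4s)$. We have $g(x)=0$, and $g\le-s/4$ on the sphere of radius $s$ about $x$.

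For $b>-s/4$, the set $C_b=\{y\in\bar B(x,s):g(y)\ge b\}$ is convex. Indeed, a geodesic between two of its points stays in $\bar B(x,2s)$. So $g\ge b$ along it, and it cannot meet the sphere. Take $C=C_{-s/8}$ and $O=\bigcup_{b>-s/8}C_b$. The set $O$ is open and contains $B(x,s/12)$. ∎

Since $\Theta(x,R)\ge\Theta(x,1)>0$ for $R\le1$, every point has arbitrarily small compact convex neighborhoods.

## 7. Local contractibility

Call an open set *tame* if each of its non-empty compact convex subsets is contractible. Call a point *tame* if it has a tame open neighborhood. In this section we prove that all points are tame.

### 7.1. Retraction onto the Pareto set

Let $C$ be a non-empty compact convex set. Let $\mathcal F$ be a non-empty family of uniformly bounded, uniformly Lipschitz, $(-\beta)$-concave functions on $C$, where $\beta>0$. Define
$$G(x)=\max_{y\in C}\ \inf_{f\in\mathcal F}\big(f(y)-f(x)\big)\ge0,\qquad P=\{x\in C:G(x)=0\}.$$
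The function $G$ is Lipschitz. We call $P$ the *Pareto set* of $\mathcal F$ in $C$.

**Proposition 7.1.** *If every point of $C\setminus P$ is tame, then $C$ is contractible.*

*Proof.* **Step 1: $P$ is contractible.** For $b\in\ell^\infty(\mathcal F)$, the function $g_b=\inf_f(f-b_f)$ is $(-\beta)$-concave. It therefore has a unique maximum point $\pi(b)$ in $C$, and
$$g_b(y)\le\max g_b-\tfrac\beta2|y\,\pi(b)|^2.\tag{7.1}$$
It follows that $|\pi(b)\pi(b')|^2\le4\|b-b'\|/\beta$, so $\pi$ is continuous. Also $\pi(b)\in P$, since a point that increased all the functions by a fixed amount would increase $g_b$.

Let $\Psi(x)=(f(x))_{f\in\mathcal F}$. Then $G(x)=\max g_{\Psi(x)}$ and $g_{\Psi(x)}(x)=0$. Hence $\pi\circ\Psi$ is the identity on $P$. Thus $P$ is homeomorphic to a retract of a Banach space, and is contractible.

We also note a consequence of (7.1):
$$\operatorname{diam}\{y\in C:f(y)\ge f(x)\text{ for all }f\in\mathcal F\}\le2\sqrt{2G(x)/\beta}.\tag{7.2}$$

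**Step 2: an ascending map.** Put $Y=C\setminus P$. By Proposition 6.3, each point of $Y$ has arbitrarily small neighborhoods in $C$ that are compact, convex and contained in a tame open set. These are contractible, so $Y$ is an ANR by (T1).

By (T2), there is an open cover $\mathcal D$ of $Y$ such that any map $Y\to Y$ that is $\mathcal D$-close to the identity is joined to it by a homotopy moving each $x$ by at most $G(x)$. Cover $Y$ by the relative interiors of compact convex sets $D\subset Y$, each contained in a member of $\mathcal D$ and in a tame open set. By paracompactness, there is an open cover $\mathcal W$ of $Y$ such that the star of each point with respect to $\mathcal W$ lies in one of the sets $D$.

Let $x\in Y$, and choose $W\in\mathcal W$ containing $x$. Move slightly from $x$ along a geodesic toward $\pi(\Psi(x))$. By concavity, this gives a point $y\in W$ with $g_{\Psi(x)}(y)=2\delta>0$. On a neighborhood of $x$ in $W$, we then have $f\le f(y)-\delta$ for all $f\in\mathcal F$.

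Passing to a refinement, we obtain a locally finite open cover $\{O_i\}$ of $Y$, points $y_i$ and numbers $\delta_i>0$ such that $O_i\cup\{y_i\}$ lies in a member of $\mathcal W$ and
$$f(y_i)\ge f(x)+\delta_i\qquad(x\in O_i,\ f\in\mathcal F).$$

For a simplex $\tau$ of the nerve of $\{O_i\}$, let $Z_\tau$ be the closed convex hull of $\{y_i:i\in\tau\}$. If $x\in\bigcap_{i\in\tau}O_i$, then $x$ and all these $y_i$ lie in one of the sets $D$. So $Z_\tau\subset D$, and $Z_\tau$ is contractible. By concavity, $f\ge\min_{i\in\tau}f(y_i)$ on $Z_\tau$.

Compose the map given by (T3) with the map from $Y$ to the nerve given by a partition of unity. We obtain a continuous map $T:Y\to Y$, which is $\mathcal D$-close to the identity, with
$$f(T(x))\ge f(x)+\delta(x)\qquad(f\in\mathcal F),\tag{7.3}$$
where $\delta(x)=\min\{\delta_i:x\in O_i\}$. This function has a positive lower bound on each compact subset of $Y$.

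Let $h_t$ be a homotopy from the identity to $T$ with $|x\,h_t(x)|\le G(x)$. Both $T$ and $h_t$ extend continuously to $C$ by the identity on $P$.

**Step 3: iteration.** By (7.3), $G(T(x))\le G(x)-\delta(x)$ on $Y$. The sets $\{G\ge\varepsilon\}$ are compact, so $G\circ T^k\to0$ uniformly. By (7.2) and (7.3), the maps $T^k$ converge uniformly to a retraction onto $P$.

The homotopy $h_t\circ T^k$ moves $T^k(x)$ by at most $G(T^k(x))$. So the infinite concatenation of these homotopies is a deformation retraction of $C$ onto $P$. By Step 1, $C$ is contractible. ∎

### 7.2. Proofs of Theorems 1.3 and 1.4

**Theorem 7.2.** *Every point of $X$ is tame. Every non-empty compact convex set that carries a strongly concave Lipschitz function is contractible.*

*Proof.* Suppose that the set $N$ of non-tame points is not empty. Put
$$\theta=\sup_{x\in N}\Theta(x)\in(0,1],\qquad a=(1-\eta)\theta.$$
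Choose $x_0\in N$ and $r>0$ with $\Theta(x_0,r)>a$. Let $\rho$ and $\mathcal F$ be given by Proposition 6.2. The function $\Theta(\cdot,r)$ is lower semicontinuous. So $x_0$ has an open neighborhood $U\subset B(x_0,\rho r)$ on which $\Theta(\cdot,r)>a$.

Let $x\in N\cap U$ and $y\in U\setminus\{x\}$. Then $\Theta(x,2|xy|)\le\Theta(x)\le\theta$, so (6.1) holds. Hence $f(y)<f(x)$ for some $f\in\mathcal F$.

Thus, for every non-empty compact convex set $C\subset U$, the set $N\cap C$ lies in the Pareto set of $\mathcal F$ in $C$. By Proposition 7.1, $C$ is contractible. So $U$ is tame, which contradicts $x_0\in N$.

The second assertion now follows from Proposition 7.1, applied to a family with one member. ∎

**Corollary 7.3.** *The sets $C$ of Proposition 6.3 are contractible, and $X$ is an ANR. Every non-empty finite intersection of the sets $O$ is contractible.*

*If $\operatorname{diam}X\le D$ and $m(X)\ge v$, then $X$ is homotopy equivalent to a simplicial complex whose number of vertices is bounded in terms of $V$ and $v/D^n$.*

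*Proof.* The first sentence follows from Theorem 7.2 and (T1).

A compact subset of a finite intersection of sets $O$ lies in a compact convex subset of that intersection, which is contractible by Theorem 7.2. So the intersection is a weakly contractible ANR, and hence is contractible.

For the last assertion, $\Theta(x,2D)\ge a:=v/(\omega(2D)^n)$ for every $x$. Take the sets $O$, with $R=2D$, around the points of a maximal $2cD$-separated subset of $X$. They cover $X$, and Lemma 3.1 bounds their number. Now apply the nerve theorem. ∎

This completes the proofs of Theorems 1.3 and 1.4.

**Remark 7.4.** The constants depend on $V$ only through $n$ and the number $\kappa$ of Lemma 6.1. The compactness argument at the end of that lemma is uniform over any compact family of strictly convex norms. So Theorem 1.4 holds uniformly over such families.

Theorem 1.4 also provides a common contractibility function for the spaces in question. By Ferry's theorem [7], those that are closed manifolds of dimension $n\ne3$ have only finitely many homeomorphism types.

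## 8. Betti numbers

In this section we assume that there is $\varepsilon\in(0,\frac12]$ such that, for all unit vectors $u,v\in V$,
$$F(u+\varepsilon v)\ge1+\varepsilon(1-\varepsilon)\quad\Longrightarrow\quad\xi(v)\ge\tfrac12\ \text{ for all }\xi\in\partial F(u).\tag{8.1}$$

**Lemma 8.1.** *Condition (8.1) holds for some $\varepsilon$ if $V$ is smooth or strictly convex. If $X$ is $S$-concave, it holds with $\varepsilon=1/(2S+2)$.*

*Proof.* Suppose that (8.1) fails along a sequence $\varepsilon\to0$. Passing to limits, we find unit vectors $u,v$ and subgradients $\xi,\xi'\in\partial F(u)$ with $\xi(v)\le\frac12$ and $\xi'(v)=1$. Here $\xi'$ is a limit of subgradients at $u+\varepsilon v$. Smoothness would give $\xi=\xi'$, and strict convexity would give $u=v$. Both are impossible.

Now let $X$ be $S$-concave. Apply this condition to $p=\exp_x(tu)$ and a straight geodesic through a generic point $x$ with $V_x\cong V$. Letting $t\to0$ and using (R1), we get
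$$F(u+w)^2+F(u-w)^2\le2F(u)^2+2SF(w)^2.$$
For unit vectors and $\xi\in\partial F(u)$, this implies $F(u+\varepsilon v)^2\le1+2\varepsilon\xi(v)+2S\varepsilon^2$. The hypothesis of (8.1) then gives $\xi(v)\ge1-(S+1)\varepsilon=\frac12$. ∎

### 8.1. Critical points and a deformation lemma

Put $e(p,x,q)=|px|+|xq|-|pq|$ and $K=400/\varepsilon$. We call $x\ne p$ *critical for $p$* if $e(p,x,q)>\varepsilon|px|/8$ for every $q$ with $|pq|\ge K|px|$.

**Lemma 8.2.** *If $x_1,\dots,x_N$ are critical for $p$ and $|px_{i+1}|\ge K|px_i|$ for all $i$, then $N\le(128/\varepsilon)^n$.*

*Proof.* Let $\gamma_i$ be a unit-speed geodesic from $p$ to $x_i$. For $i<j$,
$$|x_i\,\gamma_j(|px_i|)|\ge e(p,x_i,x_j)>\varepsilon|px_i|/8.$$
By Busemann concavity, the points $\gamma_i(|px_1|)$ are $\varepsilon|px_1|/8$-separated. Apply Lemma 3.1. ∎

**Lemma 8.3.** *Suppose that $|xq|>2|px|/\varepsilon$ and $e(p,x,q)<\varepsilon|px|/2$. Then every unit-speed geodesic $\sigma$ from $x$ to $p$ satisfies*
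$$|q\sigma(s)|\ge|qx|+s/2\qquad\text{for }0\le s\le|px|/2.$$

*Proof.* The hypotheses are open conditions. By the approximation principle, we may assume that $\sigma$ is straight, with tangent cone $V$, at almost every time.

Let $z=\sigma(s)$ be such a point. Then $t:=|pz|/|zq|\le\varepsilon$ and $e(p,z,q)\le e(p,x,q)<\varepsilon|pz|$. Put $u=\log_zq/|zq|$ and $v=-\sigma'(s)$. By (3.5),
$$F(u+tv)\ge|pq|/|zq|\ge1+t(1-\varepsilon).$$
By convexity, the hypothesis of (8.1) holds. Using (3.5) again, as $s'\to0^+$,
$$|q\sigma(s-s')|\le F(|zq|u-s'v)\le|zq|-s'/2+o(s').$$
So the derivative of $|q\sigma(\cdot)|$ is at least $\frac12$ almost everywhere. ∎

**Lemma 8.4.** *Suppose that no point of $A=\{x:r\le|px|\le120r\}$ is critical for $p$. Then the inclusion $B(p,60r)\to B(p,120r)$ is homotopic to a map into $B(p,2r)$.*

*Proof.* We may assume that $A\ne\emptyset$. Let $\Sigma$ be the sphere of radius $R=Kr$ about $p$, and put $\delta=\varepsilon r/100$.

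**Step 1: a semiconcave function without critical points.** For $x\in A$, choose $q$ with $|pq|\ge K|px|$ and $e(p,x,q)\le\varepsilon|px|/8$. A geodesic from $x$ to $q$ crosses $\Sigma$ at a point $q'$ with $e(p,x,q')\le e(p,x,q)$. Hence
$$\operatorname{dist}(x,\Sigma)\le R-|px|+\varepsilon|px|/8\qquad(x\in A).\tag{8.2}$$

For $q$ in a finite $\delta$-net of $\Sigma$, let $f_q$ be the average of the distance functions from the points of $B(q,\delta)$. Put $h=\min_qf_q$. By Lemma 4.2, $h$ is $\lambda$-concave on $B(p,200r)$ for some $\lambda\ge0$. Also, $|h-\operatorname{dist}(\cdot,\Sigma)|\le2\delta$. So $u=R-h$ satisfies
$$u\le|p\,\cdot|+2\delta\ \text{ on }\bar B(p,120r),\qquad u\ge\tfrac78|p\,\cdot|-2\delta\ \text{ on }A.\tag{8.3}$$

Let $x\in A$ and suppose that $f_q(x)\le h(x)+\delta$. By (8.2), every $q'\in B(q,\delta)$ satisfies
$$e(p,x,q')\le\varepsilon|px|/8+6\delta<\varepsilon|px|/2,\qquad|xq'|>2|px|/\varepsilon.$$
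So Lemma 8.3 applies to all these $q'$. The other functions $f_q$ exceed $h(x)+\delta$ at $x$ and are 1-Lipschitz. Therefore
$$h(\sigma(s))\ge h(x)+s/2\qquad(0\le s\le\delta/2)$$
along any unit-speed geodesic $\sigma$ from $x$ to $p$.

**Step 2: an ascending map.** For small $s$, cover $A$ by finitely many balls $B(x_i,s/10)$ with $x_i\in A$. Let $y_i$ be the point at distance $s$ from $x_i$ on a geodesic to $p$. For a simplex $\tau$ of the nerve of this cover of $A$, let $Z_\tau$ be the closed convex hull of $\{y_i:i\in\tau\}$.

Let $x\in A$ be a common point of the balls indexed by $\tau$. Then $y_i\in B(x,2s)$ and $h(y_i)\ge h(x)+2s/5$ for $i\in\tau$. The function $\Theta(\cdot,r)$ has a positive lower bound on $A$. So Proposition 6.3 gives $c>0$, independent of $x$ and of small $s$, and a compact convex set $C$ with
$$B(x,2s)\subset C\subset B(x,R'),\qquad R'=2s/c.$$
This set carries a $\frac32$-Lipschitz $(-1/R')$-concave function $g$.

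Thus $Z_\tau\subset C$ is contractible by Theorem 7.2. The function $h+\lambda R'g$ is concave on $C$, and its second term oscillates by at most $3\lambda R'^2$. So on $Z_\tau$ we have
$$h\ge h(x)+2s/5-3\lambda R'^2\ge h(x)+s/4$$
if $s$ is small. By (T3) and a partition of unity, there is a continuous map $T:A\to X$ with $u\circ T\le u-s/4$ and $|x\,T(x)|\le R'$.

**Step 3: iteration.** For small $s$, (T2) joins the inclusion of $A$ to $T$ by a homotopy moving points by less than $r/10$. Cut this homotopy off between the radii $r$ and $1.1r$. This gives a map $T'$ on $\bar B(p,120r)$ that is the identity on $\bar B(p,r)$ and equals $T$ outside $B(p,1.1r)$. It satisfies
$$u(T'(x))\le\max\{u(x)-s/4,\ 1.3r\}.$$
By (8.3), the orbits of points of $B(p,60r)$ under $T'$ stay in $B(p,70r)$. After a fixed number of steps they all satisfy $u\le1.3r$, and so lie in $B(p,2r)$. The homotopies between consecutive steps stay in $B(p,120r)$. ∎

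### 8.2. The covering argument

**Theorem 8.5.** *Under (8.1), $\sum_i\dim H_i(X;\mathbb F)\le C(n,\varepsilon)$ for every field $\mathbb F$.*

*Proof.* Open subsets of $X$ are ANRs of dimension at most $n$, so they have no homology in degrees above $n$. Following Gromov, let $b(p,r)$ be the rank of $H_*(B(p,r))\to H_*(B(p,10r))$. Every finite-dimensional subspace of $H_*(X)$ comes from a ball. So it suffices to bound $b(p,r)$ uniformly.

**Covering.** Let $U_i^0\subset\dots\subset U_i^{n+1}$ be open sets, for $i$ in a finite set, and put $U_\tau^j=\bigcap_{i\in\tau}U_i^j$. The Mayer–Vietoris spectral sequence gives the standard estimate [9, 1, 4]
$$\operatorname{rank}\Big(H_*\big(\textstyle\bigcup_iU_i^0\big)\to H_*\big(\bigcup_iU_i^{n+1}\big)\Big)\le\displaystyle\sum_{j=0}^n\sum_\tau\operatorname{rank}\big(H_*(U_\tau^j)\to H_*(U_\tau^{j+1})\big).$$

Cover $B(p,r)$ by balls $B(p_i,r')$ with $p_i\in B(p,r)$ and $r'=20^{-n-2}r$. By Lemma 3.1, their number can be bounded in terms of $n$. Put $U_i^j=B(p_i,20^jr')$. If $U_\tau^j\ne\emptyset$ and $i\in\tau$, then
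$$U_\tau^j\subset B(p_i,20^jr')\subset B(p_i,10\cdot20^jr')\subset U_\tau^{j+1}.$$
Hence there is $N_1=N_1(n)$ such that
$$b(p,r)\le N_1\,b(p',r'')\qquad\text{for some }p'\in B(p,r)\text{ and }r''\le r/100.\tag{8.4}$$

**Compression.** Call $(p,r)$ *compressible* if some $p'\in B(p,2r)$ has no critical point at distance in $[r/20,6r]$. By Lemma 8.4, $B(p,r)\subset B(p',3r)$ can then be deformed within $B(p,10r)$ into $B(p',r/10)$. So the image of $H_*(B(p,r))$ in $H_*(B(p,10r))$ lies in the image of $H_*(B(p',r/10))$. Since $B(p',r)\subset B(p,10r)$, we get
$$b(p,r)\le b(p',r/10).\tag{8.5}$$

**Conclusion.** Start from any pair $(p_0,r_0)$. Define $(p_{k+1},r_{k+1})$ by (8.5) if $(p_k,r_k)$ is compressible, and by (8.4) otherwise. The radii decrease by a factor of at least $10$ at each step, and the centers converge to a point $p_\infty$.

If $(p_k,r_k)$ is not compressible, then $p_\infty\in B(p_k,2r_k)$. So $p_\infty$ has a critical point at distance in $[r_k/20,6r_k]$. By Lemma 8.2, this happens for at most $N_2=N_2(n,\varepsilon)$ indices $k$.

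Let $k$ be larger than all these indices. Then the image of $H_*(B(p_k,r_k))$ in $H_*(B(p_k,10r_k))$ lies in the image of $H_*(B(p_l,r_l))$ for every $l>k$. By Theorem 1.3, for large $l$ the ball $B(p_l,r_l)$ lies in a contractible neighborhood of $p_\infty$ contained in $B(p_k,10r_k)$. Hence $b(p_k,r_k)=1$, and $b(p_0,r_0)\le N_1^{N_2}$. ∎

Theorem 1.5 follows from Theorem 8.5 and Lemma 8.1.

## References

[1] U. Abresch, Lower curvature bounds, Toponogov's theorem, and bounded topology II, *Ann. Sci. École Norm. Sup.* 20 (1987).

[2] Yu. Burago, M. Gromov, G. Perelman, A. D. Alexandrov spaces with curvature bounded below, *Russian Math. Surveys* 47 (1992).

[3] F. Cavalletti, M. Huesmann, Existence and uniqueness of optimal transport maps, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 32 (2015).

[4] J. Cheeger, Critical points of distance functions and applications to geometry, in *Geometric Topology: Recent Developments*, Lecture Notes in Math. 1504, Springer, 1991.

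[5] J. Cheeger, Differentiability of Lipschitz functions on metric measure spaces, *Geom. Funct. Anal.* 9 (1999).

[6] G. De Philippis, A. Marchese, F. Rindler, On a conjecture of Cheeger, in *Measure Theory in Non-Smooth Spaces*, De Gruyter, 2017; arXiv:1607.02554.

[7] S. Ferry, Topological finiteness theorems for manifolds in Gromov–Hausdorff space, *Duke Math. J.* 74 (1994).

[8] T. Fujioka, S. Gu, Topological regularity of Busemann spaces of nonpositive curvature, arXiv:2504.14455.

[9] M. Gromov, Curvature, diameter and Betti numbers, *Comment. Math. Helv.* 56 (1981).

[10] K. Grove, P. Petersen, Bounding homotopy types by geometry, *Ann. of Math.* 128 (1988).

[11] B.-X. Han, L. Yin, On the structure of Busemann spaces with non-negative curvature I, arXiv:2508.12348.

[12] B.-X. Han, L. Yin, Weak quadruple comparison and structure theory beyond Alexandrov geometry, arXiv:2606.22777.

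[13] V. Kapovitch, Regularity of limits of noncollapsing sequences of manifolds, *Geom. Funct. Anal.* 12 (2002).

[14] M. Kell, Sectional curvature-type conditions on metric spaces, *J. Geom. Anal.* 29 (2019); arXiv:1601.03363.

[15] B. Kirchheim, Rectifiable metric spaces: local structure and regularity of the Hausdorff measure, *Proc. Amer. Math. Soc.* 121 (1994).

[16] L.-K. Koh, Betti numbers of Alexandrov spaces, *Proc. Amer. Math. Soc.* 122 (1994).

[17] M. Magnabosco, A. Mondino, T. Rossi, On the rectifiability of CD(K,N) and MCP(K,N) spaces with unique tangents, preprint, 2025.

[18] S. Ohta, Uniform convexity and smoothness, and their applications in Finsler geometry, *Math. Ann.* 343 (2009).

[19] S. Ohta, K.-T. Sturm, Non-contraction of heat flow on Minkowski spaces, *Arch. Ration. Mech. Anal.* 204 (2012).

[20] G. Perelman, Elements of Morse theory on Aleksandrov spaces, *St. Petersburg Math. J.* 5 (1994).

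[21] S. Ivanov, A. Lytchak, Rigidity of Busemann convex Finsler metrics, *Comment. Math. Helv.* 94 (2019); arXiv:1711.02951.

[22] S.-T. Hu, *Theory of Retracts*, Wayne State University Press, 1965.
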